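\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\gam}{\Gamma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\title[Families of right-angled Artin groups in mapping class groups]{A complete obstruction to embedding families of right-angled Artin groups in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which families of right-angled Artin groups embed in a single mapping class group. Such an embedding exists if and only if the defining graphs can be properly colored, with a bounded number of colors, so that no induced path on four vertices is two-colored. Consequently, a given mapping class group omits the group of every graph with no $4$-cycle and large average degree, as well as the groups of some bipartite graphs of arbitrarily large girth. On the other hand, one mapping class group contains the groups of all planar graphs.
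\end{abstract}
\maketitle

\section{Introduction}
Throughout, $S$ is a connected orientable surface of negative Euler characteristic, closed or with finitely many punctures, and $\Mod(S)$ is its mapping class group. The \emph{right-angled Artin group} $A(\gam)$ of a finite simplicial graph $\gam$ has a generator for each vertex and a relation $[u,v]=1$ for each edge $\{u,v\}$. We write $A(\gam)\le G$ if $A(\gam)$ embeds in the group $G$.

Every $A(\gam)$ can be found inside some mapping class group (see \cite{CW}, \cite{Kob}), and Kim and Koberda \cite{KK} asked for the simplest surface that serves for a given $\gam$. We study the coarse form of their question:
\begin{quest}\label{q:main}
For which families $\cF$ of finite graphs is there one surface $S$ such that $A(\gam)\le\Mod(S)$ for all $\gam\in\cF$?
\end{quest}

Several necessary conditions are known. The cliques of the graphs in $\cF$ must have bounded size, by Birman, Lubotzky and McCarthy \cite{BLM}. Kim and Koberda showed that the chromatic numbers must be bounded. They deduced that for all $S$ and $M$, some graph $\gam$ of girth at least $M$ has $A(\gam)\not\le\Mod(S)$ \cite[Theorem 1.2]{KK}. The chromatic number of the curve graph was later estimated by Gaster, Greene and Vlamis \cite{GGV}, and Oh and Park \cite{OP} have recently carried the method of \cite{KK} to a class of hierarchically hyperbolic groups. Bering, Conant and Gaster \cite{BCG} found a further invariant that must be bounded, the nested complexity length, and used it to exclude certain dense bipartite graphs. All three invariants are bounded by an absolute constant on bipartite graphs with no $4$-cycle.

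We answer Question \ref{q:main} by refining the chromatic number. Call a proper vertex coloring of a graph a \emph{block coloring} if no induced path on four vertices receives only two colors. Equivalently, each component of the subgraph spanned by two color classes is a vertex or a complete bipartite graph. Let $\beta(\gam)$ be the least number of colors in a block coloring of $\gam$. This number is at least the chromatic number of $\gam$. It is at most the \emph{star chromatic number}, for which all two-colored paths on four vertices are forbidden, and equals it when $\gam$ has no $4$-cycle. We prove that $\beta$ controls the simplest surface from both sides:

\begin{thm}\label{t:main}
Let $\gam$ be a finite simplicial graph.
\begin{enumerate}[\normalfont(1)]
\item For every $S$ there is an integer $N(S)$, independent of $\gam$, such that $A(\gam)\le\Mod(S)$ implies $\beta(\gam)\le N(S)$.
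\item For every $k\ge1$ there is a graph $\Lambda_k$ on $k(k+3)/2$ vertices, independent of $\gam$, such that $\beta(\gam)\le k$ implies
\[A(\gam)\le A(\Lambda_k)\le\Mod(S)\]
for all $S$ of genus at least $k^2/2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:family}
For a family $\cF$ of finite graphs, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item one mapping class group contains $A(\gam)$ for all $\gam\in\cF$;
\item one right-angled Artin group contains $A(\gam)$ for all $\gam\in\cF$;
\item $\beta$ is bounded on $\cF$.
\end{enumerate}
\end{cor}

Thus any graph invariant that is bounded on $\{\gam\mid A(\gam)\le\Mod(S)\}$ for each $S$ is bounded by a function of $\beta$. This is the sense in which the obstruction is complete. It strengthens the theorem of Kim and Koberda in two directions: every graph of girth at least five and large average degree is excluded, and there are excluded graphs of large girth and chromatic number two.

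\begin{cor}\label{c:no}
Let $N=N(S)$. The group $A(\gam)$ does not embed in $\Mod(S)$ if either
\begin{enumerate}[\normalfont(i)]
\item $\gam$ has no $4$-cycle and has average degree at least $2N$, or
\item $\gam$ is the barycentric subdivision of a graph of chromatic number greater than $N^2$.
\end{enumerate}
In particular, for every $M$ there is a bipartite graph $\gam$ of girth at least $M$, with all degrees on one side equal to two, such that $A(\gam)\not\le\Mod(S)$.
\end{cor}

In the positive direction, we obtain the following.

\begin{cor}\label{c:yes}
If $S$ has genus at least $200$, then $A(\gam)\le\Mod(S)$ for every planar graph $\gam$. If $S$ has genus at least $(\Delta^2+1)^2/2$, the same holds for every graph of maximum degree at most $\Delta$.
\end{cor}

We do not give an explicit upper bound for $N(S)$. It must grow at least exponentially with the genus, as we show at the end of the paper, so $\beta(\gam)$ determines the simplest surface for an individual $\gam$ only coarsely.

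\section{Acknowledgements}
The passage from subgroups to multicurves, and the coloring of a multicurve by the set of colors of its components, are due to Kim and Koberda \cite{KK}. Sorting subsurfaces into finitely many overlapping families, and ordering each family by projections, are ideas of Bestvina, Bromberg and Fujiwara \cite{BBF}, building on \cite{Beh} and \cite{MM}. The use of conjugacy separability in Lemma \ref{l:region} follows Leininger and McReynolds \cite{LM}. The plumbing in Lemma \ref{l:plumb} is standard (cf.\ \cite{CW}), and the relation between star colorings and subdivisions behind Corollary \ref{c:no}(ii) appears in work of Wood \cite{Wood}.

\section{The proof of Theorem \ref{t:main}}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves, and $\iota$ denotes geometric intersection number. A \emph{multicurve} is a nonempty set of curves with pairwise intersection number zero. Two multicurves \emph{cross} if their intersection number is positive. Otherwise they are \emph{disjoint}, even if they share components. Let $\cM(S)$ be the graph whose vertices are the multicurves, with edges joining distinct disjoint ones. This is the clique graph of the curve graph, so the following applies:

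\begin{thm}[Kim--Koberda, {\cite[Lemma 3.3]{KK}}]\label{t:KK}
If $A(\gam)\le\Mod(S)$, then $\gam$ is isomorphic to an induced subgraph of $\cM(S)$.
\end{thm}

Most of our work goes into the next statement.

\begin{thm}\label{t:color}
The graph $\cM(S)$ has a block coloring with finitely many colors.
\end{thm}

The plan is to enlarge $a$, for each pair of disjoint multicurves $a$ and $b$, to a subsurface $\Sigma(a,b)$ that $b$ still avoids. We show that this subsurface is determined by $a$ and a finite amount of information about $b$, and also by $b$ and a finite amount of information about $a$. If the colors record this information, then the subsurface is constant along a two-colored path, which forces the path to have a chord.

Replacing the punctures of $S$ by one-holed tori realizes $\cM(S)$ as an induced subgraph of the corresponding graph of a closed surface. So until Theorem \ref{t:color} is proved, we assume that $S$ is closed of genus $g\ge2$.

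A \emph{domain} is an isotopy class of compact connected subsurfaces with essential boundary, other than pairs of pants. Annuli and $S$ itself are domains. An annulus parallel to a boundary component of $Y$ is regarded as disjoint from $Y$. If $Y$ has genus $h$ and $r$ boundary components, put $\xi(Y)=3h-3+r$. This integer lies in $[-1,3g-3]$ and increases under proper inclusion. A \emph{curve of $Y$} is the core if $Y$ is an annulus, and a nonperipheral curve in $Y$ otherwise. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$, or equivalently if it crosses a curve of $Y$. Two domains \emph{overlap} if they are neither disjoint nor nested. Equivalently, each is cut by the boundary of the other. In particular, domains with crossing boundaries overlap.

Fix a complete marking $\mu$ of $S$, and let $\pi_Y$ be the subsurface projection of Masur and Minsky \cite{MM}. If each of $x$ and $y$ is either $\mu$ or a multicurve cutting $Y$, put $d_Y(x,y)=\diam(\pi_Y(x)\cup\pi_Y(y))$. This satisfies the triangle inequality. For a multicurve $x$, set
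\[p_Y(x)=\begin{cases}d_Y(\mu,x)&\text{if $x$ cuts $Y$,}\\0&\text{otherwise.}\end{cases}\]
We use the following known facts.

\begin{thm}\label{t:facts}
There is a positive integer $D$ for which the following hold.
\begin{enumerate}[\normalfont(F1)]
\item If disjoint multicurves $x$ and $y$ both cut $Y$, then $d_Y(x,y)\le D$, and so $|p_Y(x)-p_Y(y)|\le D$.
\item If $Y$ and $Z$ overlap, and $x$ is either $\mu$ or a multicurve cutting both, then
\[\min\{d_Y(x,\partial Z),\,d_Z(x,\partial Y)\}\le D.\]
\item For each multicurve $x$, only finitely many domains $Y$ have $p_Y(x)>D$.
\item For each $L$ there is an integer $n(L)\ge2$ with this property. If $x$ is a multicurve and a domain $W$ has $n(L)$ distinct proper subdomains $Y$ with $p_Y(x)>D$, then one of them is properly contained in a domain $F\subseteq W$ with $p_F(x)>L$.
\item For each $L$ there is an integer $Q$ with this property. If curves $x$ and $y$ have $d_Y(x,y)\le L$ for every domain $Y$ that both cut, then $\iota(x,y)\le Q$.
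\item If $y_1,\ldots,y_m,z_1,\ldots,z_m$ are curves, and each $y_i$ crosses $z_i$ but is disjoint from $z_j$ for all $j>i$, then $m\le6g-6$.
\end{enumerate}
\end{thm}
\begin{proof}
For (F1) and (F3), see \cite[Lemmas 2.3 and 6.2]{MM}. Statement (F2) is Behrstock's inequality \cite[Theorem 4.3]{Beh}. Statement (F4) is the passing-up lemma \cite[Lemma 2.5]{BHS} for the marking graph, applied to $\mu$ and a marking whose base contains $x$. (Disconnected subsurfaces have uniformly bounded curve graphs, so they do not arise when $L$ is large.) Statement (F5) follows from the Choi--Rafi formula \cite{CR}, in the form for curves given in \cite[Theorem 1.5]{Wat}. In (F6), the sequence $(z_m,\ldots,z_1)$ is a nested complexity sequence in the sense of \cite{BCG}, and the bound is the main theorem of that paper.
\end{proof}

To handle disconnected subsurfaces, we define a \emph{region} to be a pair $\Sigma=(\sigma,\cP)$. Here $\sigma$ is a multicurve or is empty, and $\cP$ is a set of domains, each of which is a component of $S$ cut along $\sigma$. We call $\sigma$ the \emph{frontier} of $\Sigma$. At most $2^{2g-2}$ regions have a given frontier. A multicurve \emph{avoids} $\Sigma$ if it is disjoint from $\sigma$ and cuts no member of $\cP$. Note that each curve in $\sigma$ avoids $\Sigma$. We regard a multicurve $x$ as the region $(x,\varnothing)$, an annulus $Y$ as $(\partial Y,\varnothing)$, and any other domain $Y$ as $(\partial Y,\{Y\})$.

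For each finite set $C$ of curves, there is a region that is avoided exactly by the multicurves disjoint from all members of $C$. To obtain it, take a regular neighborhood of the union of the geodesic representatives and add the complementary disks. Then let $\sigma$ consist of the boundary curves of the resulting subsurface, and $\cP$ of its nonannular components.

\begin{lemma}\label{l:region}
For each $Q\ge0$ there is a map $\psi_Q$ from the set of regions to a finite set with the following property. If $\psi_Q(\sigma,\cP)=\psi_Q(\sigma',\cP')$, and $\iota(x,x')\le Q$ for all $x\in\sigma$ and $x'\in\sigma'$, then $(\sigma,\cP)=(\sigma',\cP')$.
\end{lemma}
\begin{proof}
The pairs of distinct curves $x,y$ with $\iota(x,y)\le Q$ form finitely many $\Mod(S)$-orbits. Choose one pair from each orbit. The group $\pi_1(S)$ is conjugacy separable \cite{Stebe}, so for each chosen pair there is a finite quotient in which $x$ is conjugate to neither $y$ nor $y^{-1}$. Let $H$ be a characteristic subgroup of finite index contained in the kernels of all these quotients. For a curve $x$, let $f(x)$ be the set of conjugacy classes in $\pi_1(S)/H$ determined by the two orientations of $x$. Since $H$ is characteristic, the relation $f(x)\ne f(y)$ is invariant under $\Mod(S)$. Hence it holds whenever $x\ne y$ and $\iota(x,y)\le Q$.

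For each $\sigma$, number the regions with frontier $\sigma$ by distinct integers in $[1,2^{2g-2}]$. Let $\psi_Q(\sigma,\cP)$ consist of this number and the set $f(\sigma)$. Under the hypotheses of the lemma, each $x\in\sigma$ has $f(x)=f(x')$ for some $x'\in\sigma'$, and then $x=x'$. By symmetry $\sigma=\sigma'$, and the numbering gives $\cP=\cP'$.
\end{proof}

The \emph{type} of a domain $Y$ is the pair $(\xi(Y),\psi_0(Y))$. There are finitely many types, and distinct domains of the same type have crossing boundaries. Given a type, a multicurve $x$ and an integer $k\ge3D$, let $R_k(x)$ be the set of domains $Y$ of that type with $p_Y(x)>k$. The type will always be clear from the context.

Write $Z\prec Y$ if $Z$ and $Y$ overlap and $p_Z(\partial Y)>D$. By (F2) we then have $p_Y(\partial Z)\le D$, so the relation $\prec$ is asymmetric.

\begin{lemma}\label{l:order}
Let $x$ be a multicurve.
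\begin{enumerate}[\normalfont(1)]
\item Suppose that $Y$ and $Z$ overlap and $p_Y(\partial Z)\le D$, as happens when $Z\prec Y$. If $p_Y(x)>2D$, then $x$ cuts $Z$ and $|p_Z(x)-p_Z(\partial Y)|\le D$.
\item For each type and each $k\ge3D$, the set $R_k(x)$ is finite and is totally ordered by $\prec$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $d_Y(x,\partial Z)\ge p_Y(x)-p_Y(\partial Z)>D$. By (F1), $x$ crosses $\partial Z$ and therefore cuts $Z$. Now (F2) gives $d_Z(x,\partial Y)\le D$.

(2) Finiteness is (F3). Distinct members $Y,Z$ of $R_k(x)$ overlap, and by (F2) we may name them so that $p_Y(\partial Z)\le D$. Part (1) gives $p_Z(\partial Y)>2D$. Thus any two members are comparable, and $p_Z(\partial Y)>2D$ whenever $Z\prec Y$ in $R_k(x)$. Now let $X\prec Z\prec Y$ in $R_k(x)$. Then $X\ne Y$, and applying (1) to the pair $X\prec Z$ and the multicurve $\partial Y$ gives $p_X(\partial Y)\ge p_X(\partial Z)-D>D$. Hence $X\prec Y$.
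\end{proof}

We say that $Z$ is \emph{$k$-visible from $x$} if $Z\in R_k(x)$ and some curve cuts $Z$ but cuts no later member of $R_k(x)$. For example, the last member of $R_k(x)$ cut by a given multicurve, if there is one, is $k$-visible from $x$.

At most $6g-6$ domains of each type are $k$-visible from $x$. Indeed, let $Z_1\prec\cdots\prec Z_m$ be such domains, with witnessing curves $y_1,\ldots,y_m$. Choose a curve $z_i$ of $Z_i$ crossing $y_i$, and apply (F6).

Projections change by a bounded amount when a multicurve is replaced by a disjoint one. We therefore need visible domains that exceed the threshold $k$ by a definite margin, and the next lemma supplies them.

\begin{lemma}\label{l:margin}
There is an integer $K\ge4D$ with the following property. Let $b$ and $b'$ be multicurves disjoint from a multicurve $a$. Suppose that some domain $Y$ with $p_Y(b')>K$ is cut by $a$ but not by $b$. Then there are a domain $Z$ not cut by $b$ and an integer $k\in[4D,K]$ such that $Z$ is $k$-visible from $b'$ and $p_Z(b')>k+2D$.
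\end{lemma}
\begin{proof}
With $n(\cdot)$ as in (F4), define
\[K_{3g-2}=4D,\qquad K_j=K_{j+1}+2D\,n(K_{j+1})\quad(-1\le j\le3g-3),\]
and put $K=K_{-1}$. The numbers $K_j$ decrease as $j$ increases. Consider the domains $Y$ that are cut by $a$, are not cut by $b$, and satisfy $p_Y(b')>K_{\xi(Y)}$. There is one by hypothesis. Choose such a domain $Y_0$ with $j=\xi(Y_0)$ maximal, and work in the type of $Y_0$.

Put $n=n(K_{j+1})$ and $k_r=2D(r+1)$. For $1\le r\le n$ we have $4D\le k_r\le K_j$, so $Y_0\in R_{k_r}(b')$. Let $Z_r$ be the last member of $R_{k_r}(b')$ cut by $a$. It is $k_r$-visible from $b'$, and either $Z_r=Y_0$ or $Y_0\prec Z_r$.

We claim that $b$ does not cut $Z_r$. If it did, then $Y_0\prec Z_r$. Also $p_{Z_r}(b)\ge p_{Z_r}(b')-2D>2D$, by applying (F1) to $b,a$ and to $a,b'$. Lemma \ref{l:order}(1) would then show that $b$ cuts $Y_0$, which is false.

It remains to find $r$ with $p_{Z_r}(b')>k_r+2D$. If there is none, then $k_r<p_{Z_r}(b')\le k_{r+1}$ for all $r$, so $Z_1,\ldots,Z_n$ are distinct. Their boundaries cross pairwise and none of them is cut by $b$. Hence they are proper subdomains of a single component $W$ of $S$ cut along $b$, and $W$ is a domain. By (F4), some domain $F\subseteq W$ properly contains one of the $Z_r$ and has $p_F(b')>K_{j+1}$. This domain is cut by $a$ and not by $b$. Since $\xi(F)>j$, we also have $p_F(b')>K_{\xi(F)}$. This contradicts the choice of $Y_0$.
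\end{proof}

Fix this $K$. Call a domain $Z$ \emph{prominent} for a multicurve $x$ if, for some integer $k\in[4D,K]$, it is $k$-visible from $x$ and has $p_Z(x)>k+2D$.

\begin{lemma}\label{l:domain}
There is a map $\phi$ from the set of domains to a finite set with the following property. If $Z$ is prominent for $x$, then $x$ cuts every domain $Y$ with $\phi(Y)=\phi(Z)$.
\end{lemma}
\begin{proof}
Write $Y\to Z$ if $Y\ne S$, the two domains have the same type, and $Z$ is $k$-visible from $\partial Y$ for some integer $k\in[4D,K+D]$. At most $d=(6g-6)(K+D)$ arrows leave any domain. Form a graph by joining two distinct domains when a directed path of length one or two runs from one to the other. A subgraph on $m$ vertices has at most $(d+d^2)m$ edges, so it has a vertex of degree at most $2(d+d^2)$. By induction every finite subgraph has a proper coloring with $2(d+d^2)+1$ colors, and by compactness so does the whole graph. Let $\phi(Y)$ record the color of $Y$ in such a coloring, together with its type.

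Let $Z$ be prominent for $x$ by way of the integer $k$, and let $Y$ be a domain of the same type that $x$ does not cut. Then $Y\ne Z$, so $Y$ and $Z$ overlap. It suffices to find a directed path of length at most two from $Y$ to $Z$.

Since $x$ is disjoint from $\partial Y$, (F1) gives $p_Z(\partial Y)>k+D$. Thus $Z$ is a member of $R_{k+D}(\partial Y)$ that is cut by $x$. Let $X$ be the last such member, so that $Y\to X$. If $X=Z$ we are done. Otherwise $Z\prec X$, and $p_X(x)>k>2D$ by (F1). Lemma \ref{l:order}(1) now shows that
\[|p_{X'}(x)-p_{X'}(\partial X)|\le D\qquad\text{for all }X'\prec X.\]
Taking $X'=Z$, we get $Z\in R_{k+D}(\partial X)$. Every $X'\in R_{k+D}(\partial X)$ satisfies $X'\prec X$, so we also get $R_{k+D}(\partial X)\subseteq R_k(x)$. A curve witnessing that $Z$ is $k$-visible from $x$ therefore witnesses that $Z$ is $(k+D)$-visible from $\partial X$. Hence $Y\to X\to Z$.
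\end{proof}

For a multicurve $b$, put
\[\kappa(b)=\{\phi(Y)\mid b\text{ does not cut }Y\}.\]
The function $\kappa$ takes finitely many values. For disjoint multicurves $a$ and $b$, put
\[\cU(a,b)=\{Y\mid p_Y(a)>K+D\text{ and $b$ does not cut }Y\}.\]
This set is finite by (F3). Taking the components of $a$, together with finitely many curves filling each member of $\cU(a,b)$, we obtain a region $\Sigma(a,b)$ such that
\begin{equation}\label{e:avoid}
y\text{ avoids }\Sigma(a,b)\iff y\text{ is disjoint from $a$ and cuts no member of }\cU(a,b).
\end{equation}
We choose this region to depend only on $a$ and the set $\cU(a,b)$. Observe that $b$ avoids $\Sigma(a,b)$.

\begin{lemma}\label{l:first}
If $b$ and $b'$ are disjoint from $a$ and $\kappa(b)=\kappa(b')$, then $\Sigma(a,b)=\Sigma(a,b')$.
\end{lemma}
\begin{proof}
We show that $\cU(a,b)=\cU(a,b')$. If not, then by symmetry we may assume that some $Y\in\cU(a,b)$ is cut by $b'$. By (F1) we have $p_Y(b')>K$. Lemma \ref{l:margin} gives a domain $Z$ that is prominent for $b'$ and is not cut by $b$. Then $\phi(Z)\in\kappa(b)$, whereas $\phi(Z)\notin\kappa(b')$ by Lemma \ref{l:domain}.
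\end{proof}

\begin{lemma}\label{l:second}
There is an integer $Q$ with the following property. If $a$ and $a'$ are disjoint from $b$ and $\psi_Q(\Sigma(a,b))=\psi_Q(\Sigma(a',b))$, then $\Sigma(a,b)=\Sigma(a',b)$.
\end{lemma}
\begin{proof}
Let $x$ be a curve in the frontier of $\Sigma(a,b)$. Since $b$ avoids this region, $x$ is disjoint from $b$. Since $x$ avoids it too, $x$ is disjoint from $a$ and cuts no member of $\cU(a,b)$. We claim that
\begin{equation}\label{e:short}
p_Y(x)\le K+2D\quad\text{for every domain $Y$ that is cut by $x$ but not by $b$.}
\end{equation}
Such a domain is not in $\cU(a,b)$, so $p_Y(a)\le K+D$. If $a$ cuts $Y$, the claim follows from (F1).

Suppose that $a$ does not cut $Y$. Choose a curve $y$ of $Y$ that crosses $x$. Then $y$ is disjoint from $a$ and does not avoid $\Sigma(a,b)$, so by \eqref{e:avoid} it cuts some $Z\in\cU(a,b)$. Hence $Y$ and $Z$ are not disjoint. They are not nested either, because $x$ cuts $Y$ but not $Z$, while $a$ cuts $Z$ but not $Y$. So they overlap. As $a$ is disjoint from $\partial Y$, (F1) gives $p_Z(\partial Y)>K>D$, and then (F2) gives $p_Y(\partial Z)\le D$. As $x$ is disjoint from $\partial Z$, we conclude from (F1) that $p_Y(x)\le2D$. This proves \eqref{e:short}.

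Now let $x'$ be a curve in the frontier of $\Sigma(a',b)$, and let $Y$ be cut by both $x$ and $x'$. If $b$ cuts $Y$, then $d_Y(x,x')\le2D$ by (F1). Otherwise $d_Y(x,x')\le2K+4D$, by \eqref{e:short} and its analogue for $x'$. Let $Q$ be the constant that (F5) provides for $L=2K+4D$. Then $\iota(x,x')\le Q$ for all such $x$ and $x'$, and Lemma \ref{l:region} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:color}]
Take $Q$ from Lemma \ref{l:second}. To each multicurve $a$, associate the partial function $\theta_a$ on the range of $\kappa$ given by
\[\theta_a(\kappa(b))=\psi_Q(\Sigma(a,b))\qquad\text{for $b$ disjoint from $a$.}\]
It is well defined by Lemma \ref{l:first}. Give $a$ the color $(\psi_0(a),\kappa(a),\theta_a)$. There are finitely many colors, and the first coordinate makes the coloring proper, by Lemma \ref{l:region}.

Let $a,b,a',b'$ be a path in $\cM(S)$ in which $a,a'$ have the same color and $b,b'$ have the same color. Evaluating $\theta_a=\theta_{a'}$ at $\kappa(b)$ and using Lemma \ref{l:second}, we get $\Sigma(a,b)=\Sigma(a',b)$. Since $\kappa(b)=\kappa(b')$, Lemma \ref{l:first} gives $\Sigma(a',b)=\Sigma(a',b')$. Now $b'$ avoids $\Sigma(a',b')$, so it avoids $\Sigma(a,b)$. By \eqref{e:avoid}, $b'$ is disjoint from $a$. Thus the path is not induced.
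\end{proof}

We turn to the construction of embeddings, and again allow $S$ to have punctures. The \emph{extension graph} $\Lambda^e$ of a finite graph $\Lambda$ has as its vertices the conjugates of the standard generators of $A(\Lambda)$, with edges joining distinct conjugates that commute.

\begin{thm}[Kim--Koberda \cite{KKext}, Koberda \cite{Kob}]\label{t:embed}
Let $\gam$ and $\Lambda$ be finite graphs.
\begin{enumerate}[\normalfont(1)]
\item If $\gam$ is an induced subgraph of $\Lambda^e$, then $A(\gam)\le A(\Lambda)$.
\item If $\Lambda$ is the disjointness graph of a set of distinct curves on $S$, then $A(\Lambda)\le\Mod(S)$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{l:plumb}
Suppose that the complement graph of $\Lambda$ is connected, has $e\ge1$ edges, and has no two vertices with the same set of neighbors. Then $A(\Lambda)\le\Mod(S)$ for every $S$ of genus at least $e/2$.
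\end{lemma}
\begin{proof}
Take an oriented annulus for each vertex of $\Lambda$. Plumb two annuli together once, respecting orientations, whenever their vertices are not adjacent in $\Lambda$. The result is a connected oriented surface with nonempty boundary and Euler characteristic $-e$. Its genus is at most $\lfloor(e+1)/2\rfloor=\lceil e/2\rceil$, so it embeds in $S$. Each core meets some other core exactly once, so it is nonseparating in $S$. Intersection numbers modulo two show that the cores are pairwise nonisotopic and that their disjointness graph is $\Lambda$. Apply Theorem \ref{t:embed}(2).
\end{proof}

Let $\Lambda_k$ have vertices $s_i$ for $1\le i\le k$ and $t_{ij}=t_{ji}$ for $1\le i\le j\le k$. Join all pairs of distinct vertices, except for the $k^2$ pairs $\{s_i,t_{ij}\}$ with $1\le i,j\le k$.

\begin{lemma}\label{l:universal}
If $\beta(\gam)\le k$, then $\gam$ is isomorphic to an induced subgraph of $\Lambda_k^e$.
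\end{lemma}
\begin{proof}
Let $V_1,\ldots,V_k$ be the classes of a block coloring. For each unordered pair $\{i,j\}$, allowing $i=j$, number the components of the subgraph spanned by $V_i\cup V_j$ by distinct integers. For $v\in V_i$, let $n_j(v)$ be the number of the component containing $v$. Distinct vertices $u,v\in V_i$ have $n_i(u)\ne n_i(v)$. For $i\ne j$, vertices $u\in V_i$ and $v\in V_j$ are adjacent if and only if $n_j(u)=n_i(v)$, since the coloring is a block coloring. For $v\in V_i$, define
\[\hat v=w_v\,s_i\,w_v^{-1},\qquad\text{where}\quad w_v=\prod_{j=1}^k t_{ij}^{\,n_j(v)}.\]

Suppose that $u\in V_i$ and $v\in V_j$ are adjacent. Then $i\ne j$, and $t_{ij}$ has the same exponent $n$ in $w_u$ and in $w_v$. The element $w_vt_{ij}^{-n}$ commutes with $s_i$, and $w_ut_{ij}^{-n}$ commutes with $s_j$. Since the generators $t_{pq}$ commute with each other, conjugation by $w_uw_vt_{ij}^{-n}$ sends $s_i$ to $\hat u$ and $s_j$ to $\hat v$. So $\hat u$ and $\hat v$ are distinct and commute.

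Suppose that $u\in V_i$ and $v\in V_j$ are distinct and not adjacent, where possibly $i=j$. Killing all generators other than $s_i$, $s_j$ and $t=t_{ij}$ retracts $A(\Lambda_k)$ onto the free product $\langle s_i,s_j\rangle*\langle t\rangle$. The images of $\hat u$ and $\hat v$ are $t^ms_it^{-m}$ and $t^ns_jt^{-n}$ with $m\ne n$, and these do not commute. Hence $v\mapsto\hat v$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $N(S)$ be the number of colors in Theorem \ref{t:color}. A block coloring restricts to a block coloring of any induced subgraph, so (1) follows from Theorem \ref{t:KK}. For (2), Lemma \ref{l:universal} and Theorem \ref{t:embed}(1) give $A(\gam)\le A(\Lambda_k)$. The graph $\Lambda_k$ satisfies the hypotheses of Lemma \ref{l:plumb} with $e=k^2$, which gives the second embedding.
\end{proof}

\section{The proofs of the corollaries}

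\begin{proof}[Proof of Corollary \ref{c:family}]
The two parts of Theorem \ref{t:main} show that (i) implies (iii) and that (iii) implies (ii). Finally, (ii) implies (i) because every right-angled Artin group embeds in a mapping class group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:no}]
Suppose that $A(\gam)\le\Mod(S)$, and take a block coloring of $\gam$ with classes $V_1,\ldots,V_N$. If $\gam$ has no $4$-cycle, then any two classes span a forest. So $\gam$ has at most $\sum_{i<j}(|V_i|+|V_j|)=(N-1)|V(\gam)|$ edges, and (i) fails.

Now let $\gam$ be the barycentric subdivision of a graph $H$. Let $\{u,v\}$ and $\{u,w\}$ be distinct edges of $H$ with $u,v,w\in V_i$, and let $m$ and $m'$ be their midpoints. The path $v,m,u,m'$ is induced, so $m$ and $m'$ have different colors, neither of which is $i$. Hence the subgraph of $H$ spanned by $V_i\cap V(H)$ has maximum degree at most $N-1$, and it has a proper $N$-coloring. So $H$ has chromatic number at most $N^2$, and (ii) fails.

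For the last assertion, apply (ii) to a graph of girth at least $M$ and chromatic number greater than $N^2$. Such a graph exists by Erd\H{o}s \cite{Erdos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:yes}]
Planar graphs have star chromatic number at most $20$ \cite{ACKKR}. A graph of maximum degree at most $\Delta$ can be colored greedily with $\Delta^2+1$ colors so that distinct vertices within distance two receive different colors, and this is a block coloring. In both cases, apply Theorem \ref{t:main}(2).
\end{proof}

We conclude by showing that $N(S)$ grows at least exponentially with the genus. For $m\ge1$, let $\gam$ be the bipartite graph with vertices $u_I$ and $v_J$ for $I,J\subseteq\{1,\ldots,m\}$, in which $u_I$ and $v_J$ are adjacent when $I\cap J=\varnothing$. Let $\Lambda$ have vertices $a,b,s_1,\ldots,s_m,t_1,\ldots,t_m$, with all pairs joined except $\{a,s_i\}$, $\{s_i,t_i\}$ and $\{t_i,b\}$. Send $u_I$ to the conjugate of $a$ by $\prod_{i\in I}s_i$, and $v_J$ to the conjugate of $b$ by $\prod_{j\in J}t_j$. Adjacent vertices go to commuting elements. Nonadjacent vertices do not, as one sees by retracting to $\langle a,s_i,t_i,b\rangle$ for a suitable $i$ and noting that the commutator is a nonempty reduced word after free cancellation. By Theorem \ref{t:embed}(1) and Lemma \ref{l:plumb}, we have $A(\gam)\le\Mod(S)$ whenever $S$ has genus at least $3m/2$.

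A complete bipartite subgraph of $\gam$ with sides of sizes $p$ and $q$ has $pq\le2^m$, so it has at most $2^{m/2}(p+q)/2$ edges. The graph $\gam$ has $2^{m+1}$ vertices and $3^m$ edges. Summing over the components spanned by all pairs of classes in a block coloring gives $3^m\le(\beta(\gam)-1)\,2^{3m/2}$. Therefore $N(S)>(9/8)^{m/2}$ for every such $S$.

\end{document}
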